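\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.6cm]{geometry}

\begin{document}

\title{NEW BOUND ON THE NEUTRINO SPEED FROM TAU NEUTRINOS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Limits on the neutrino speed usually take Lorentz violation to be the
same for the three flavors, so that oscillations cannot see it. I show
that the tau mass spoils this equality by a calculable amount. I derive
the one-loop splitting between the speeds of $\nu_\tau$ and the other
neutrinos, and prove that such a splitting shuts off $\nu_\tau$
appearance over any distance. If only neutrinos violate Lorentz
invariance, with a coefficient that is flavor blind at 1~TeV, the tau
neutrinos seen by IceCube require $|v_\nu-1|<3.1\times10^{-24}$. This
holds for both signs and is about 70 times stronger than the one-sided
KM3NeT limit. The IceCube Bayesian flavor fit gives a further factor of
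100. Similar bounds follow for $SU(2)$-symmetric operators generated
between $10^{10}$~GeV and the Planck scale. The bounds assume that no
other coefficient is tuned to cancel the splitting.

\medskip
\noindent{\it Keywords:} Lorentz violation; effective field theory;
neutrino speed; tau neutrino

\noindent PACS Nos.: 11.30.Cp, 12.15.Lk, 14.60.Lm, 14.60.St
\end{abstract}

\section{Motivation for a New Test of the Neutrino Speed}

Special relativity assigns one limiting speed to all particles. For
neutrinos this can be tested by writing $E=|\vec p\,|(1+\delta)$ and
asking how large $\delta$ may be. The question drew wide attention in
2011, when OPERA reported $\delta\sim10^{-5}$, a result later traced to
the apparatus. In a review written at that time, Ma~\cite{Ma} compared
three effective field theories for $\delta$: the Coleman-Glashow
model~\cite{CG}, the standard model extension~\cite{SME}, and the
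standard model supplement~\cite{SMS}. He concluded that the decay
arguments of Refs.~\cite{Cohen,Bi} against a speed excess of this size
apply in all three, whenever the Lorentz violation matrix is a constant
background.

The limits have since improved greatly. For a flavor-blind $\delta$ they
are of three kinds:
\begin{itemize}
\item
Time of flight tests both signs, but weakly. Supernova 1987A gives
$|\delta|\lesssim2\times10^{-9}$~\cite{Longo}.
\item
A fast neutrino radiates $e^+e^-$ pairs~\cite{Cohen}. From its 220~PeV
event, KM3NeT obtained $v_\nu^2-1<4.2\times10^{-22}$, that is,
$\delta<2.1\times10^{-22}$~\cite{KM3}; see Ref.~\cite{Carmona} for a
refined analysis. The process has a threshold, so at this energy no
refinement can reach below $2m_e^2/E^2=1.1\times10^{-23}$.
\item
Slow neutrinos make other particles unstable, which is tested with
cosmic rays and electrons~\cite{CG,KM,Bustamante}. A stable particle of
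mass $m$ can emit neutrinos only if it outruns them, which needs
$|\delta|>m^2/2E^2$. For the most energetic cosmic ray,
$3.2\times10^{20}$~eV~\cite{Bird}, this floor is $4\times10^{-24}$ for a
proton and $10^{-20}$ for iron.
\end{itemize}
Oscillations are far more sensitive~\cite{Arguelles,ICfit}, but only to
differences between flavors. This is why a flavor-blind $\delta$ is
normally assumed.

No symmetry protects that assumption, because the charged leptons have
different masses. Giudice, Sibiryakov and Strumia~\cite{GSS} remarked
that loops would therefore make a universal speed flavor dependent. Their
remark is my starting point. I also use the running of limiting speeds
found by Giudice, Raidal and Strumia~\cite{GRS}, and the observation of
Gagnon and Moore~\cite{GM} that a particle inherits the Lorentz violation
of its virtual constituents. I know of no earlier calculation of the
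flavor splitting, nor of a bound on $\delta$ drawn from it.

Section 2 derives the splitting, Eq.~(\ref{main}), and sums its large
logarithms. Section 3 bounds the $\nu_\tau$ appearance probability,
Eq.~(\ref{prob}), and applies the bound to IceCube data. The resulting
limits are in Table~\ref{tab}.

\section{Flavor-Blind Lorentz Violation in Effective Field Theory}

\subsection{The operators}

Add to the standard model the terms
$\sum_i\Delta_i^{\alpha\beta}T^i_{\alpha\beta}$, with constant matrices
$\Delta_i$ and
\begin{gather}
T^L_{\alpha\beta}=\sum_A i\bar L_A\gamma_\alpha D_\beta L_A,\qquad
T^R_{\alpha\beta}=\sum_A i\bar R_A\gamma_\alpha D_\beta R_A,\qquad
T^H_{\alpha\beta}=2(D_\alpha H)^\dagger D_\beta H,\nonumber\\
T^W_{\alpha\beta}=-W^a_{\alpha\gamma}W^a_\beta{}^{\gamma},\qquad
T^N_{\alpha\beta}=\frac{2}{v^2}\sum_A i\bar N_A\gamma_\alpha\partial_\beta N_A,
\qquad N_A=\tilde H^\dagger L_A .
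\end{gather}
Here $L_A$ and $R_A$ are the lepton doublets and singlets,
$A=e,\mu,\tau$, and $v=246$~GeV. Similar terms for the quarks and the
other gauge fields may be present. Only the symmetric traceless part of
$\Delta_i$ changes a speed at first order, and I keep only that part.
For a particle moving along $\hat n$, define
\begin{equation}
\delta_i=-\Delta_i^{\alpha\beta}n_\alpha n_\beta,\qquad n=(1,\hat n).
\end{equation}
At tree level the neutrino has $\delta=\delta_L+\delta_N$. In unitary
gauge $N_A=(v+h)\nu_A/\sqrt2$, so $T^N$ is the gauge-invariant way to
change the speed of the neutrinos alone~\cite{GSS}.

The hypothesis to be tested is the following:
\begin{itemize}
\item
{\bf Flavor blindness}: at the scale $\Lambda$ where Lorentz violation
enters, the $\overline{\rm MS}$ coefficients are the same for the three
generations. Below $\Lambda$ the interactions are those of the standard
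model.
\end{itemize}
I apply it to three one-parameter models:
\begin{itemize}
\item {\bf Model N}: only $\delta_N=\delta$ is nonzero. This is the usual
setting of the neutrino decay limits.
\item {\bf Model L}: only $\delta_L=\delta$ is nonzero.
\item {\bf Model LR}: $\delta_L=\delta_R=\delta$, the choice made for the
leptons in Ref.~\cite{Ma}.
\end{itemize}

\subsection{The one-loop splitting}

Let $z$ be a null vector. Lorentz covariance fixes the forward matrix
element of each operator in a massless neutrino state,
\begin{equation}
\langle p|z^\alpha z^\beta T^i_{\alpha\beta}|p\rangle=2a_i\,(z\cdot p)^2 .
\end{equation}
First-order perturbation theory then gives $\delta=\sum_i a_i\delta_i$.
The numbers $a_i$ are gauge independent and are computed in the Lorentz
invariant theory. I use unitary gauge, where the only one-loop diagrams
that depend on flavor contain a $W$ and a charged lepton of mass $m$.
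Terms independent of $m$ are dropped throughout.

Let the lepton carry momentum $k$ and the $W$ carry $q=p-k$. Write
$M=M_W$ and
\begin{gather}
D_l=k^2-m^2,\qquad D_W=q^2-M^2,\qquad
P^{\mu\nu}=-g^{\mu\nu}+q^\mu q^\nu/M^2,\nonumber\\
g_W=\frac{g}{\sqrt2},\qquad \kappa=\frac{g_W^2}{16\pi^2},\qquad
r=\frac{m^2}{M^2},\qquad T=\ln\frac{\Lambda^2}{M^2},\\
\bar x=1-x,\qquad \Omega=x+r\bar x,\qquad \ell=T-\ln\Omega,\qquad
\Xi=(z\cdot p)\slashed z .\nonumber
\end{gather}
Integrals over the Feynman parameter $x$ run from 0 to 1. Between the
external spinors $\slashed q$ may be replaced by $-\slashed k$, and $a_i$
is the coefficient of $\Xi$. With $p^2=0$, dimensional regularization and
subtraction at the scale $\Lambda$,
\begin{align}
\int_k\frac{(1,\;k^\mu)}{D_lD_W}&=\frac{i}{16\pi^2}\int dx\,(1,\;xp^\mu)\,\ell,
\label{I1}\\
i\int_k\frac{(z\cdot k)\slashed z}{D_l^2D_W}
&=\frac{\Xi}{16\pi^2M^2}\int dx\,\frac{x\bar x}{\Omega},\label{I2}\\
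i\int_k\frac{(z\cdot k)\slashed k\slashed z\slashed k}{D_l^2D_W}
&=\frac{\Xi}{16\pi^2}\int dx\,x\Big[(1-2\bar x)\ell-\frac{r\bar x}{\Omega}\Big]
=\frac{\Xi}{16\pi^2}\int dx\,x\bar x(\ell-1).\label{I3}
\end{align}
Equation~(\ref{I3}) uses
$\slashed k\slashed z\slashed k=2(z\cdot k)\slashed k-(D_l+m^2)\slashed z$,
followed by an integration by parts with
$x(1-3\bar x)=-d(x^2\bar x)/dx$. The order $\epsilon_{\rm UV}=2-d/2$ terms
of the Dirac algebra below multiply only poles that are independent of
$m$, so they can be ignored.

\paragraph{The operator $T^N$.}
The inverse propagator is $\slashed p+\Sigma$, with
\begin{equation}
i\Sigma=g_W^2\int_k\frac{\gamma_\mu\slashed k\gamma_\nu P^{\mu\nu}}{D_lD_W}.
\end{equation}
To first order in $p$ the numerator is
$2\slashed k+k^2(\slashed k-2\slashed p)/M^2$. Here $k^2$ may be replaced
by $m^2$, since the difference cancels $D_l$ and is then independent of
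$m$. The residue of the pole is therefore
\begin{equation}
Z-1=-\kappa\int dx\,[2x+r(x-2)]\,\ell .\label{Z}
\end{equation}
In this gauge $T^N$ contains neither $W$ nor charged leptons. Its whole
flavor dependence is thus $a_N=Z$.

\paragraph{The operator $T^L$.}
Besides Eq.~(\ref{Z}) there are two contributions. The covariant
derivative contains a $\nu lW$ vertex, whose two diagrams give
\begin{equation}
2ig_W^2\int_k\frac{\slashed z\,[2z\cdot k+(z\cdot q)k^2/M^2]}{D_lD_W}
=-\kappa\,\Xi\int dx\,(4x+2r\bar x)\,\ell .\label{vertex}
\end{equation}
An insertion on the charged lepton line gives
\begin{equation}
ig_W^2\int_k\frac{(z\cdot k)\,\gamma_\mu X\gamma_\nu P^{\mu\nu}}{D_l^2D_W},
\label{insert}
\end{equation}
with $X=\slashed k\slashed z\slashed k$. The Dirac structure reduces to
$2\slashed k\slashed z\slashed k+k^4\slashed z/M^2$. Writing
$k^4=D_l^2+2m^2D_l+m^4$ and using Eqs.~(\ref{I1})--(\ref{I3}), the
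insertion is $\kappa\,\Xi\int dx\,x\,[2\bar x\ell-2r\ell+r^2\bar x/\Omega]$.
The three contributions add to
\begin{equation}
a_L=\kappa\int dx\,\Big[(2x\bar x-6x-rx)\,\ell+\frac{r^2x\bar x}{\Omega}\Big].
\label{aL}
\end{equation}

\paragraph{The operator $T^R$.}
Only Eq.~(\ref{insert}) contributes, now with $X=m^2\slashed z$. The Dirac
structure is $m^2(2\slashed z+\slashed k\slashed z\slashed k/M^2)$, so
\begin{equation}
a_R=\kappa r\int dx\,x\bar x\Big[\frac2\Omega+\ell-1\Big].\label{aR}
\end{equation}

\paragraph{The operator $T^H$.}
It contains $2M^2(z\cdot W^+)(z\cdot W^-)$, which is inserted on the $W$
line. With $\zeta=z\cdot q/M^2$ the diagram is
\begin{equation}
2iM^2g_W^2\int_k
\frac{\zeta^2k^2\slashed k+2(\zeta k^2+z\cdot k)\slashed z}{D_lD_W^2}.
\end{equation}
Again $k^2\to m^2$. The first term gives
$2\kappa r\,\Xi\int dx\,x\bar x\ell$. The second gives
$4\kappa\,\Xi\int dx\,x(r\bar x+x)/\Omega$, which is independent of $m$.
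Hence
\begin{equation}
a_H=2\kappa r\int dx\,x\bar x\,\ell .\label{aH}
\end{equation}

\paragraph{The operator $T^W$.}
The operators of the standard model fields, without $T^N$, add up to the
traceless energy-momentum tensor, for which $a=1$ exactly. The quark,
gluon and hypercharge operators have no flavor dependence at this order.
So the flavor-dependent parts satisfy $a_W=-a_L-a_R-a_H$.

\medskip
Now expand in $r$, using $\partial\ell/\partial r=-\bar x/x$ at $r=0$ and
$\int dx\,x^n\ln x=-(n+1)^{-2}$. For example, the term of order $r$ in
Eq.~(\ref{aL}) is
\[
\kappa r\Big[\int dx\,(6\bar x-2\bar x^2)-\frac T2-\frac14\Big]
=\kappa r\Big[\frac{25}{12}-\frac T2\Big].
\]
The remainders are of relative order $r\ln r$, below one percent for the
tau. In the charged lepton mass basis, the neutrino speeds are a common
value plus $S\,m_A^2/m_\tau^2$, where
\begin{equation}
\boxed{\;
S=\varepsilon\Big[\Big(\frac{11}{4}+\frac{3T}{2}\Big)\delta_N
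+\Big(\frac{25}{12}-\frac T2\Big)\delta_L
+\Big(\frac{35}{36}+\frac T6\Big)\delta_R
+\Big(\frac{5}{18}+\frac T3\Big)\delta_H-\frac{10}{3}\delta_W\Big]\;}
\label{main}
\end{equation}
and
\begin{equation}
\varepsilon=\frac{\kappa m_\tau^2}{M^2}=\frac{y_\tau^2}{16\pi^2}
=6.3\times10^{-7}
\end{equation}
for the tau Yukawa coupling $y_\tau=0.0100$ at the weak scale.

In Model N the factor $K=|S/\delta|$ has no zero for $\Lambda\geq M_W$.
It is $1.7\times10^{-6}$ at $\Lambda=M_W$ and $6.5\times10^{-6}$ at 1~TeV.
Since $T^N$ is nonrenormalizable, I use it only up to the TeV scale.
There the omitted higher orders are of relative size
$3y_t^2T/16\pi^2\sim10\%$, with $y_t$ the top Yukawa coupling.

\subsection{Running from a high scale}

Models L and LR can hold up to the Planck scale $M_{\rm P}$, and the
logarithms must then be summed. I work to leading logarithmic accuracy
and to first order in $y_\tau^2$.

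Let $t=\ln(\mu^2/M^2)$, and let $u_i(t)=\delta_i(\mu)/\delta$ be the
running coefficients for vanishing lepton Yukawa couplings. By
Eqs.~(42) and (44) of Ref.~\cite{GRS}, they obey
\begin{equation}
\frac{du_i}{dt}=\sum_j\Gamma_{ij}(u_i-u_j),\qquad\Gamma_{ij}\geq0 .
\label{rg}
\end{equation}
The leptons couple only to the gauge fields $W$ and $B$. I need two
properties of the rates:
\begin{itemize}
\item
The total rate from $L$ to $W$ and $B$ is
$\gamma=(2g^2+\frac23g'^2)/16\pi^2$. For $R$ it is $\frac83g'^2/16\pi^2$,
and for $H$ it is $(\frac32g^2+\frac12g'^2)/16\pi^2$. For each quark it is
smaller than for $L$ or for $R$.
\item
The total rate from $W$ to the leptons is $g^2/16\pi^2$, and from $B$ it
is $3g'^2/16\pi^2$.
\end{itemize}
Below $M_{\rm P}$ one has $g^2\leq0.43$, $g'^2\leq0.23$ and
$y_\tau\geq0.0089$~\cite{running}. The rates in the first item are thus
at most $a=0.0065$, those in the second are at most $b=0.0044$, and
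$\varepsilon(t)\geq\varepsilon_{\min}=5.0\times10^{-7}$.

Let $\sigma(t)$ be the difference between the coefficients of $L_\tau$
and $L_e$, divided by $\delta$. Its gauge running follows from
Eq.~(\ref{rg}), and its Yukawa source from the logarithms in
Eq.~(\ref{main}):
\begin{equation}
\frac{d\sigma}{dt}=\gamma\sigma
+\varepsilon(t)\Big(\frac{u_L}{2}-\frac{u_R}{6}-\frac{u_H}{3}\Big),
\qquad\sigma(T)=0 .
\end{equation}
Solve this and add Eq.~(\ref{main}) with $T=0$ as the matching term. With
$s(t)=\exp(-\int_0^t\gamma\,dt')$, the result is
\begin{align}
\frac S\delta={}&-\int_0^Tdt\,\varepsilon(t)\,s(t)
\Big(\frac{u_L}{2}-\frac{u_R}{6}-\frac{u_H}{3}\Big)\nonumber\\
&+\varepsilon\Big(\frac{25}{12}u_L+\frac{35}{36}u_R+\frac5{18}u_H
-\frac{10}{3}u_W\Big)_{t=0}.\label{resum}
\end{align}

This can be bounded without solving Eq.~(\ref{rg}). Put $\tau=T-t$, so
that $du_i/d\tau=\sum_j\Gamma_{ij}(u_j-u_i)$.
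\begin{itemize}
\item
The largest $u_i$ cannot increase with $\tau$, and the smallest cannot
decrease. Hence $0\leq u_i\leq1$, and the second line of
Eq.~(\ref{resum}) is at most $\frac{10}{3}\varepsilon$.
\item
From $du_L/d\tau\geq-au_L$ we get $u_L\geq e^{-a\tau}$. Also
$e^{-at}\leq s\leq1$.
\item
Among the fields that start at zero, only $W$ and $B$ couple to a field
that starts at one. The maximum over these fields therefore grows at a
rate at most $b$, so $u_W,u_B\leq b\tau$.
\item
The maximum over the remaining fields that start at zero grows at a rate
at most $a\max(u_W,u_B)$. Hence $u_H\leq ab\tau^2/2$. In Model L the same
holds for $u_R$.
\end{itemize}
For $T\leq79.1$, the value at $M_{\rm P}$, we have $u_L>1/3$. The factor
multiplying $\varepsilon(t)$ in the integral is then at least
\begin{equation}
\frac{e^{-aT}}{2}-\frac{ab\tau^2}{4}\quad\text{(L)},\qquad
\frac{e^{-aT}}{2}-\frac{e^{-at}}{6}-\frac{ab\tau^2}{6}\quad\text{(LR)}.
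\end{equation}
Both expressions are positive in this range. Integrating them gives
\begin{gather}
K\geq\varepsilon_{\min}I-\frac{10}{3}\varepsilon,\label{Kbound}\\
I_{\rm L}=\frac{Te^{-aT}}{2}-\frac{abT^3}{12},\qquad
I_{\rm LR}=\frac{Te^{-aT}}{2}-\frac{1-e^{-aT}}{6a}-\frac{abT^3}{18}.
\nonumber
\end{gather}
At $\Lambda=10^{10}$~GeV, $T=37.3$ and $(I_{\rm L},I_{\rm LR})=(14.5,\,9.0)$.
At $M_{\rm P}$ the values are $(22.4,\,12.5)$. Both functions increase in
between.

Because $0\leq u_i\leq1$, the low-energy speeds of the neutrino and the
photon differ by at most $|\delta|$ at this accuracy. A bound on $\delta$
is therefore also a bound on that difference.

\subsection{Some checks}

Equation~(\ref{main}) passes four independent checks.
\begin{itemize}
\item
In Feynman gauge, the self-energy, vertex and insertion diagrams for
$a_L$ have the integrands $-x(2+r)\ell$, $-4x\ell$ and
$2x\bar x\ell+r^2x\bar x/\Omega$. Their sum reproduces Eq.~(\ref{aL}).
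\item
The Majorana mass operator is also bilinear in $N_A$. Its known
correction per tau leg,
$\varepsilon[\frac{11}{8}+\frac32\ln(\Lambda/M_W)]$~\cite{CW}, is half the
coefficient of $\delta_N$, as it must be.
\item
Reference~\cite{GSS} computed how a Lorentz-violating sterile neutrino
changes the speed of the left-handed electron. That diagram is the isospin
partner of the one for $a_R$. Their Eq.~(16) contains
$1+\frac16(T-\frac16)$, which equals $\frac{35}{36}+\frac T6$.
\item
The logarithms multiplying $\delta_L$, $\delta_R$ and $\delta_H$ are in
the ratio $-3:1:2$, as in Ref.~\cite{GRS}.
\end{itemize}

\section{The IceCube Tau Neutrinos}

\subsection{A bound on tau appearance}

A large $\tau\tau$ entry in the Hamiltonian is known to suppress
$\nu_\tau$ appearance~\cite{Arguelles,ICfit}. The following inequality
makes this quantitative for any mixing angles, distance and redshift.

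Take $S$ isotropic and constant. Up to a multiple of the identity,
\begin{equation}
\mathcal H=SE\Big[F+\frac{\Delta m^2}{2SE^2}\,\hat h\Big],\qquad
F={\rm diag}\Big(\frac{m_e^2}{m_\tau^2},\frac{m_\mu^2}{m_\tau^2},1\Big).
\end{equation}
Here $\Delta m^2\leq2.6\times10^{-3}~{\rm eV}^2$ is the largest squared
mass difference, and $\hat h$ is a fixed Hermitian matrix of norm $1/2$.
Define
\begin{equation}
\lambda=\frac{\Delta m^2}{2|S|E^2G},\qquad G=1-\frac{m_\mu^2}{m_\tau^2}=0.9965 .
\end{equation}
I claim that a neutrino emitted with no $\nu_\tau$ component, and
arriving with $\lambda<1$, is detected as $\nu_\tau$ with probability
\begin{equation}
P_\tau\leq\ln^2(1-\lambda).\label{prob}
\end{equation}

To prove this, let $\phi(\lambda)$ be the normalized eigenvector of the
bracket with the largest eigenvalue, so that $\phi(0)=\nu_\tau$. The
perturbation has norm $G\lambda/2$. This eigenvalue is therefore separated
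from the others by at least $G(1-\lambda)$. Choose the phase so that
$d\phi/d\lambda$ is orthogonal to $\phi$. The first-order formula for an
eigenvector then gives
\begin{equation}
\Big\|\frac{d\phi}{d\lambda}\Big\|\leq\frac{1}{2(1-\lambda)}
=\frac{d\Theta}{d\lambda},\qquad\Theta=-\frac12\ln(1-\lambda).
\end{equation}

For a unit state $\psi$ put $\chi=\arcsin|\langle\phi|\psi\rangle|$.
Evolution under $\mathcal H$ changes only the phase of this overlap. A
change of $\phi$ changes its modulus by at most $\|d\phi\|\cos\chi$. Thus
$|d\chi|\leq|d\Theta|$, whether $\psi$ evolves or is held fixed.

Apply this three times. First hold the emitted state fixed and raise
$\lambda$ from 0, where $\chi=0$, to its value $\lambda_s$ at the source.
Next follow the propagation, during which the redshift raises $\lambda$
monotonically to its value at the Earth. Finally hold the arriving state
fixed and lower $\lambda$ to 0. The three steps give
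\begin{equation}
\arcsin|\langle\nu_\tau|\psi\rangle|
\leq\Theta(\lambda_s)+[\Theta(\lambda)-\Theta(\lambda_s)]+\Theta(\lambda)
=2\Theta(\lambda),
\end{equation}
which implies Eq.~(\ref{prob}). The proof covers both signs of $S$, and
antineutrinos as well.

\subsection{The limit on the neutrino speed}

IceCube found seven $\nu_\tau$ candidates in 9.7 years of data, with
visible energies from about 20~TeV to 1~PeV~\cite{ICtau}. The estimated
background is about 0.5 events, and the absence of astrophysical
$\nu_\tau$ is rejected at $5\sigma$. For equal flavor fractions the
expected signal is below ten events, with a median neutrino energy of
about 200~TeV. I make the standard assumption that the sources emit no
$\nu_\tau$. Their ratio of $\nu_e$ to $\nu_\mu$ is left free.

Suppose that $|S|\geq2\times10^{-29}$, and count events with visible
energy above 20~TeV. For neutrinos of at least this energy
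$\lambda\leq0.164$, so $P_\tau\leq0.033$ instead of about $1/3$. Above
200~TeV, where half of the usual signal lies, $P_\tau<3\times10^{-6}$.
To be conservative, double both the total flux and the background. The
mean number of events is still at most
\begin{equation}
2\times10\times3\times\tfrac12\,(0.033+3\times10^{-6})+1<2 .
\end{equation}
The Poisson probability of seven or more events is then below $0.5\%$.
Hence, at better than $99\%$ confidence,
\begin{equation}
|S|<2\times10^{-29}.\label{count}
\end{equation}
This is a counting argument based on the published summary numbers, not a
detector likelihood.

The IceCube flavor fit has a term $-E\,\mathring c^{(4)}_{\tau\tau}$ in
the Hamiltonian, which corresponds to $SE$. Its journal version reports
${\rm Re}\,\mathring c^{(4)}_{\tau\tau}<2\times10^{-31}$, with a Bayes
factor above 10, for sources without $\nu_\tau$~\cite{ICfit}. This is a
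weaker statistical standard, and I read it as a limit on either sign. I
therefore list it separately and do not rely on it. Dividing the two
limits by $K$ gives Table~\ref{tab}.

\begin{table}[ht]
\centering
\caption{Upper bounds on $|\delta|$. The values of $K$ come from
Eqs.~(\ref{main}) and (\ref{Kbound}). The rows for $10^{10}$~GeV hold for
every $\Lambda$ from there to $M_{\rm P}$.}
\label{tab}
\medskip
\begin{tabular}{llccc}
\hline
Model & $\Lambda$ & $K$ & From Eq.~(\ref{count}) & From the flavor fit\\
\hline
N & $M_W$ & $1.7\times10^{-6}$ & $1.2\times10^{-23}$ & $1.2\times10^{-25}$\\
N & 1 TeV & $6.5\times10^{-6}$ & $3.1\times10^{-24}$ & $3.1\times10^{-26}$\\
L & $10^{10}$ GeV & $\geq5.1\times10^{-6}$ & $4.0\times10^{-24}$ & $4.0\times10^{-26}$\\
L & $M_{\rm P}$ & $\geq9.1\times10^{-6}$ & $2.2\times10^{-24}$ & $2.2\times10^{-26}$\\
LR & $10^{10}$ GeV & $\geq2.4\times10^{-6}$ & $8.4\times10^{-24}$ & $8.4\times10^{-26}$\\
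LR & $M_{\rm P}$ & $\geq4.1\times10^{-6}$ & $4.9\times10^{-24}$ & $4.9\times10^{-26}$\\
\hline
\end{tabular}
\end{table}

Every entry is more than an order of magnitude below the KM3NeT limit.
For Model N at 1~TeV, the conservative bound is also below the kinematic
floors of Section 1 for both signs, even if the most energetic cosmic ray
was a proton.

There is no allowed window at larger $|\delta|$. Atmospheric oscillations
already require $|S|\lesssim10^{-23}$~\cite{Fogli}, and hence
$|\delta|\lesssim10^{-17}$. The expansion parameter of Section 2,
$|\delta|E^2/M_W^2$, is then below $10^{-8}$ at 1~PeV. Tau neutrinos
could also be made in flight by $\nu\to\nu\nu_\tau\bar\nu_\tau$. Its rate
is of order $G_F^2E^5|S|^3/192\pi^3$, by the scaling of
Ref.~\cite{Cohen}, which is below the Hubble rate up to 100~PeV.
Conversion inside the Earth is negligible, since its amplitude is at most
of order $\Delta m^2R_\oplus/E\sim10^{-3}$.

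\subsection{Some remarks}

Equation~(\ref{main}) holds direction by direction. It therefore also
converts limits on anisotropic $\tau\tau$ coefficients~\cite{TB} into
limits on the flavor-blind ones.

In Model N the result $a_N=Z$ does not depend on the number of
derivatives in the operator, so $S=K\delta$ also holds for an
energy-dependent speed. Neutrinos associated with gamma-ray bursts have
been read as a hint of $|\delta|=E/2E_{\rm LV}$ with
$E_{\rm LV}\simeq6\times10^{17}$~GeV~\cite{Huang,Lamoureux}. For
$\Lambda=1$~TeV this gives $\lambda\simeq0.015$ at 25~GeV, and
Eq.~(\ref{prob}) gives $P_\tau<3\times10^{-4}$ in vacuum. The matter
potential of the Earth is well below $|S|E$ at that energy. Yet
atmospheric $\nu_\mu\to\nu_\tau$ conversion is observed to be nearly
maximal there. The hint therefore cannot come from a flavor-blind
neutrino operator. Reference~\cite{Bustamante} constrains such delays
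independently, through electron stability.

The method has three limitations:
\begin{itemize}
\item
It bounds one linear combination of coefficients. A flavor-dependent term
at $\Lambda$ could cancel $S$, although no symmetry enforces this. At the
KM3NeT limit, Model N would need a cancellation to about $1.5\%$, or to
$10^{-4}$ with the flavor fit. Decay limits are free of this caveat and
remain complementary.
\item
Models L and LR have accidental zeros of Eq.~(\ref{main}) at
$\Lambda\simeq0.65$~TeV and 8~TeV, respectively. For this reason I quote
them only for high $\Lambda$.
\item
The matrices $\Delta_i$ must be constant backgrounds, as in Scenarios I
and II of Ref.~\cite{Ma}. The argument does not apply to the covariant
Scenario III or to doubly special relativity.
\end{itemize}

\section{Conclusion}

A flavor-blind change of the neutrino speed does not stay flavor blind.
The tau mass turns between $10^{-6}$ and $10^{-5}$ of it into a splitting
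of $\nu_\tau$ from the other neutrinos, and the observed astrophysical tau
neutrinos bound that splitting. In the absence of cancellations, the
coefficients of order $10^{-5}$ discussed in Ref.~\cite{Ma} are limited
to a few times $10^{-24}$, for fast and slow neutrinos alike. This goes
beyond the present decay limits. The reach in $\delta$ improves as
$E^{-2}$, so identified tau neutrinos of higher energy will strengthen the
bound quickly.

\end{document}
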